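\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\vv}{\overrightarrow{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title{Fractal minimal cutsets in critical first passage percolation on $\sZ^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We give each edge of $\sZ^3$ capacity $1$ with probability $p$ and capacity $0$ otherwise, and we study the cutsets of minimal capacity between two opposite faces of a box of side $n$. Away from the percolation threshold $p_c$, the smallest of them has of order $n^2$ edges. We prove that at $p=p_c$ it has between $n^{2+\alpha}$ and $n^{3-\alpha}$ edges, for some $\alpha>0$. We also prove that its size per unit area blows up at least like a power of $1/|p-p_c|$ on both sides of $p_c$. These results are the analogue for surfaces of the Aizenman--Burchard theorem on critical planar paths. They rest on a deterministic criterion: a surface that must avoid obstacles of dimension larger than $2$ at a positive proportion of the scales has polynomially large excess area. The obstacles are critical clusters, which we control with two recent estimates on the one-arm probability.

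\section{Introduction}

Kesten \cite{Kesten} proposed in 1987 to treat maximal flows through a random lattice as a theory of random minimal surfaces. By the max-flow min-cut theorem, the flow through a box is the least capacity of a set of edges that separates its top from its bottom. Such a set is dual to a surface of plaquettes, and it plays the role that a geodesic plays in classical first passage percolation. The first geometric question about this surface is its area.

Let $p$ be the probability that an edge has positive capacity. When $p>p_c$, Zhang \cite{Zhang18} proved under a moment condition that the area is at most proportional to that of the base of the box. When $p<p_c$, Dembin and Th\'eret \cite{DT} proved that the ratio of the two areas converges in flat cylinders. They set aside the case $p=p_c$, which they expected to be much harder. In dimension $2$, cutsets are dual to paths, and Aizenman and Burchard \cite{AB} showed that critical paths have dimension larger than $1$. We prove the corresponding statement in dimension $3$: critical minimal cutsets have a growth exponent strictly between $2$ and $3$. This cannot follow from an argument that ignores the dimension, since the area stays proportional to the base when $d\geq 11$ (Remark \ref{high}).

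The paper is organized as follows. Section \ref{s2} contains the definitions, the earlier results and our theorems. In section \ref{s3} we show that critical clusters carry measures of dimension larger than $2$. Section \ref{s4}, the core of the paper, is deterministic and shows that such measures force a surface to be rough. We check its hypothesis for percolation in section \ref{s5} and we conclude in section \ref{s6}.

\section{Definitions, background and main results}\label{s2}

\subsection{Maximal flows and minimal cutsets}

We follow the notations of \cite{DT}. The edges of $\sZ^d$ carry i.i.d.\ capacities with distribution $G$ on $[0,+\infty]$, and the capacity of a set of edges is the sum of the capacities of its elements. Let $A$ be a non-degenerate hyperrectangle with unit normal $\vv$ and area $\cH^{d-1}(A)$. For $h\geq4$ we set
$$\cyl(A,h)=\{x+t\vv\,:\,x\in A,\ t\in[0,h]\}\,.$$
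The \emph{bottom} (resp.\ \emph{top}) of the cylinder is the set of its vertices that are joined to a vertex outside it by an edge meeting $A$ (resp.\ $A+h\vv$). A \emph{cutset} is a set of edges of the cylinder that meets every path from the bottom to the top inside the cylinder. The maximal flow $\Phi_G(A,h)$ is the least capacity of a cutset. A cutset that achieves it is \emph{minimal}, and we study
$$\psi_G(A,h,\vv)=\min\{|E|\,:\,E\text{ is a minimal cutset of }\cyl(A,h)\}\,.$$
Our main example is $G_p=(1-p)\delta_0+p\delta_1$. In this case the edges of capacity $1$ are called \emph{open}, and they form a bond percolation of law $\Prb_p$. We write $p_c(d)$ for its critical parameter and $p_c=p_c(3)$.

\subsection{Background on the size of cutsets and the length of geodesics}

A function $h$ satisfies $(\star)$ if $h(n)/\log n\to\infty$ and $h(n)/n\to0$. Zhang \cite{Zhang00} proved that the flow constant vanishes at the critical point. We quote the version of Rossignol and Th\'eret, which has no moment condition.

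\begin{thm}[\cite{RT}]\label{thmRT}
If $G(\{+\infty\})<p_c(d)$ and $h$ satisfies $(\star)$, then $\Phi_G(nA,h(n))/\cH^{d-1}(nA)$ converges a.s.\ to a constant, which is null if and only if $G(\{0\})\geq1-p_c(d)$.
\end{thm}

Our starting point is the following law of large numbers.

\begin{thm}[\cite{DT}]\label{thmDT}
Let $d\geq3$ and $G(\{0\})>1-p_c(d)$. If $h$ satisfies $(\star)$, then $\psi_G(nA,h(n),\vv)/\cH^{d-1}(nA)$ converges a.s.\ to a finite constant $\zeta_{G(\{0\})}(\vv)$ that depends neither on $A$ nor on $h$.
\end{thm}

The critical case is understood for paths in the plane. With high probability, every open crossing of a critical square of side $n$ has at least $n^{1+\alpha}$ edges \cite{AB}. Damron and Tang \cite{DaTa} obtained the same type of bound for geodesics in critical planar first passage percolation. The reason is that, at each scale, a dual path blocks the straight route with positive probability. This reason does not apply to surfaces. A surface can go around a path by enclosing it in a thin sleeve, whose area is negligible.

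\subsection{Main results and idea of the proof}

From now on $d=3$. Our main result is the following.

\begin{thm}\label{crit}
There exists $\alpha>0$ such that, for every non-degenerate rectangle $A$ with normal $\vv$ and every function $h$ with $h(n)\to\infty$ and $h(n)\leq n$, almost surely for all $n$ large enough,
$$h(n)^{\alpha}\leq\frac{\psi_{G_{p_c}}(nA,h(n),\vv)}{\cH^2(nA)}\leq h(n)^{1-\alpha}\,.$$
\end{thm}

The approach to the critical point is also governed by power laws.

\begin{thm}\label{near}
There exist $\alpha,\ep_0>0$ such that, for every direction $\vv$:
\begin{itemize}
\item[(i)] if $p_c-\ep_0<p<p_c$, then $(p_c-p)^{-\alpha}\leq\zeta_{1-p}(\vv)\leq(p_c-p)^{-1/\alpha}$;
\item[(ii)] if $p_c<p<p_c+\ep_0$, then for $A$ and $h$ as in Theorem \ref{crit},
$$\liminf_{n\to\infty}\frac{\psi_{G_p}(nA,h(n),\vv)}{\cH^2(nA)}\geq(p-p_c)^{-\alpha}\quad\text{a.s.}$$
\end{itemize}
\end{thm}

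All the lower bounds come from one estimate, which applies to every cutset of small capacity, whether minimal or not.

\begin{thm}\label{unif}
There exist $\alpha_0,c_*,L_0>0$ with the following property. Let $A$ be a non-degenerate rectangle and let $n$ be large enough, depending only on $A$. Let $4\leq h\leq n$, $L_0\leq L\leq\sqrt n$ and $p\geq p_c-L^{-3}$. With $\Prb_p$-probability at least $1-\exp(-n^{1/3})$, every cutset $E$ of $\cyl(nA,h)$ that contains at most $c_*L^{-2}\cH^2(nA)$ open edges satisfies
$$|E|\geq c_*L^{\alpha_0}\,\cH^2(nA)\,.$$
\end{thm}

The idea is that a sleeve around a set of dimension larger than $2$ is expensive, and becomes more so as it gets thinner. Suppose that the area of a surface stays bounded when it is examined at finer and finer resolutions, over a long range of scales. Then at most places and scales it is close in volume to a plane. If an open cluster of dimension larger than $2$ straddles this plane, the surface cannot cut it and must wrap one half of it in a thin sleeve. This contradicts the bound on the area. Hence the area is multiplied by a large factor over each long range of scales that contains enough such clusters. The surface may try to stay where they are missing. We rule this out by showing that \emph{every} point sees such clusters at a positive proportion of the scales, and by counting area with suitable weights.

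The use of a condition that holds at every point for a proportion of the scales is borrowed from \cite{AB}. The flatness step is De Giorgi's compactness argument (see \cite{AFP}), combined with a pigeonhole over scales as in quantitative differentiation \cite{CKN}. The cost of a sleeve is a trace inequality of Meyers--Ziemer type \cite{MZ}.

\subsection{More notations and useful results}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the sup norm, $\Lambda_r(x)=\{y\in\sZ^3:\|y-x\|\leq r\}$ and $\partial\Lambda_r(x)=\{y\in\sZ^3:\|y-x\|=r\}$. We omit $x$ when $x=0$. Let
$$\pi_p(R)=\Prb_p[0\leftrightarrow\partial\Lambda_R]\,,\qquad\pi(R)=\pi_{p_c}(R)\,,\qquad\pi(r,R)=\Prb_{p_c}[\Lambda_r\leftrightarrow\partial\Lambda_R]\,.$$
The letters $c,C$ denote positive constants that may change from line to line.

\begin{thm}\label{input}
There exist $c_0\in(0,1/2]$ and $\kappa\in(0,1)$ such that, for all integers $1\leq r\leq R$,
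\begin{align}
\pi(r,R)&\geq c_0\,r/R\,,\label{low}\\
\pi(R)&\leq c_0^{-1}R^{-\kappa}\,,\label{feng}\\
\pi(R)&\geq c_0\,\pi(r)\,\pi(r,R)\,.\label{qm}
\end{align}
\end{thm}

The bound \eqref{low} is classical, see \cite[Proposition 1.2]{GLZ}. The other two come from very recent preprints: \eqref{feng} is Theorem 1 of Feng \cite{Feng}, and \eqref{qm} is the quasi-multiplicativity theorem of \cite{QM}. We use them without reproving them, and we use nothing else from these two papers. Setting $g(r)=r\pi(r)$, we get from \eqref{low} and \eqref{qm} that
\begin{equation}\label{gmon}
g(R)\geq c_0^2\,g(r)\qquad\text{for }1\leq r\leq R\,.
\end{equation}

We use the BK inequality freely \cite{Grimmett}. If an increasing event $\mathcal E$ depends on $N$ edges and $p\leq p'$, then thinning a $p'$-configuration gives
\begin{equation}\label{thin}
\Prb_p[\mathcal E]\geq(p/p')^N\,\Prb_{p'}[\mathcal E]\,.
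\end{equation}

Let $F\subset\sR^3$ have finite perimeter, let $m=D\ind_F$ be the distributional gradient of its indicator, and let $|m|$ be the total variation of this vector measure. For an open cube $Q$ of side $s$, the Poincar\'e and relative isoperimetric inequalities read
\begin{align}
\int_Q\Big|\ind_F-\frac{\vol(F\cap Q)}{\vol(Q)}\Big|&\leq Cs\,|m|(Q)\,,\label{poinc}\\
\min\big(\vol(Q\cap F),\vol(Q\setminus F)\big)^{2/3}&\leq C\,|m|(Q)\,.\label{iso}
\end{align}
Moreover, a sequence of sets with bounded perimeter in $Q$ has a subsequence that converges in $L^1(Q)$. See \cite[Chapter 3]{AFP} for these three facts.

\section{Thick clusters}\label{s3}

In this section $p=p_c$. Its statements belong to the scaling theory of \cite{BCKS,QM}, and we do not claim that they are new. We derive them from Theorem \ref{input} in the form we need. The first one says that the one-arm exponent is strictly less than $1$. Its proof is a first moment version of the straight run argument of \cite{AB}.

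\begin{prop}\label{strict}
There exist $\ep\in(0,1]$ and $C$ such that $\pi(r)\leq C(R/r)^{1-\ep}\pi(R)$ for all integers $1\leq r\leq R$.
\end{prop}

\begin{proof}
By \eqref{gmon}, it suffices to find integers $q\geq20$ and $J\geq3$ such that $g(q^Jr)\geq2g(r)$ for every $r\geq1$. Suppose that $g(R)<2g(r)$ with $R=q^Jr$. By \eqref{qm} and \eqref{gmon},
\begin{equation}\label{marg}
\pi(s,t)\leq2c_0^{-5}\,s/t\qquad\text{for }r\leq s\leq t\leq R\,.
\end{equation}
The constants below do not depend on $q$, $J$ or $r$.

The event $\mathcal E=\{\Lambda_R\leftrightarrow\partial\Lambda_{6R}\}$ has probability at least $c_0/6$. On $\mathcal E$, choose a self-avoiding open crossing, and a portion $\gamma$ of it that joins $\partial\Lambda_{3R}$ to $\partial\Lambda_{4R}$ inside $\{3R\leq\|x\|\leq4R\}$. Let $[y]_s$ be the point of $s\sZ^3$ such that $y\in[y]_s+[0,s)^3$. We say that $x\in s\sZ^3$ is \emph{visited} if $x=[y]_s$ for some $y\in\gamma$. If $r\leq s\leq R/5$ and $x$ is visited, then two edge-disjoint open paths join $\Lambda_{5s}(x)$ to $\partial\Lambda_R(x)$. This last event does not depend on the edges of $\Lambda_{5s}(x)$, and its probability is at most $C(s/R)^2$ by BK and \eqref{marg}. Therefore, if each event $\mathcal S_x$ depends only on the edges of $\Lambda_{5s}(x)$,
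\begin{equation}\label{count}
\E\big[\ind_{\mathcal E}\,\#\{x\in s\sZ^3\text{ visited}:\mathcal S_x\text{ occurs}\}\big]\leq C\,\frac Rs\,\sup_x\Prb[\mathcal S_x]\,.
\end{equation}

An \emph{$s$-chain} is a sequence of vertices of $\gamma$, taken in any order, that goes from the first vertex of $\gamma$ to the last one by steps of Euclidean length at most $s$. Let $\ell(s)$ be the least total length of an $s$-chain, with $\ell(s)=0$ off $\mathcal E$. Follow a self-avoiding sequence of adjacent visited cubes of side $r$ and pick a vertex of $\gamma$ in each. This gives a $4r$-chain, so \eqref{count} yields
\begin{equation}\label{lenup}
\E[\ell(s)]\leq CR\qquad\text{for }s\geq4r\,.
\end{equation}

Let $s=R/q^j$ with $1\leq j\leq J-2$, and let $t=s/q$. We cut an optimal $t$-chain into pieces, ending each piece at its first vertex at distance more than $s/2$ from its starting point. The last piece may be incomplete. A complete piece is \emph{bent} if its length exceeds that of its chord by more than $s/q^2$. The chords form an $s$-chain, hence
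\begin{equation}\label{bent}
\ell(t)\geq\ell(s)+sq^{-2}\,\#\{\text{bent pieces}\}\,.
\end{equation}
The norms $\|y\|$ of the starting points of the complete pieces go from $3R$ to at least $4R-3s/2$ by steps of size at most $s$. So $[y]_s$ takes at least $R/(4s)$ distinct values.

Consider a complete piece from $y$ to $y'$ that is not bent, and let $x=[y]_s$. Its vertices lie in an ellipsoid with foci $y,y'$ and semi-minor axis at most $t$, and its steps have length at most $t$. So every point of $[y,y']$ is within distance $2t$ of $\gamma$. The segment from $[y]_t$ to $[y']_t$ has its ends in $t\sZ^3\cap\Lambda_{3s}(x)$ and has sup-norm length at least $s/5$. There are at most $Cq^6$ segments with these two properties.

Let $a=\lceil16c_0^{-5}\rceil$ and assume $q\geq a$. On each such segment, fix at least $q/(15a)$ points with sup-norm spacing $3at$, and round them to points $z_i$ of $\sZ^3$. The boxes $\Lambda_{at}(z_i)$ are disjoint and contained in $\Lambda_{5s}(x)$. Let $\mathcal S_x$ be the event that, for one of the segments, $\Lambda_{4t}(z_i)\leftrightarrow\partial\Lambda_{at}(z_i)$ for every $i$. Our piece forces $\mathcal S_x$ to occur. By \eqref{marg} and independence, $\Prb[\mathcal S_x]\leq Cq^62^{-q/(15a)}$. Combining this with \eqref{count} and \eqref{bent}, we get
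$$\E[\ell(t)-\ell(s)]\geq\frac R{q^2}\Big(\frac{c_0}{24}-Cq^62^{-q/(15a)}\Big)\geq\frac{c_0R}{48q^2}$$
once $q$ is fixed large enough. Summing over $j$ contradicts \eqref{lenup} when $J$ is large.
\end{proof}

We fix $\delta=\ep/2$. A probability measure $\mu$ on $\sZ^3$ is \emph{$(r,\Gamma)$-thick} if
$$\mu(\Lambda_s(z))\leq\Gamma\,(s/r)^{2+\delta}\qquad\text{for all }z\in\sZ^3\text{ and all integers }s\geq1\,.$$
We also fix an integer $K\geq\max(5,c_0^{-4/\kappa})$, and we call an integer $r\geq1$ \emph{good} if $\pi(r,Kr)\leq1/2$.

\begin{lem}\label{thick}
There exist $c,C,\Gamma_0>0$ such that:
\begin{itemize}
\item[(i)] for every $n$, at least $\kappa n/2-C$ of the integers $1,K,\dots,K^{n-1}$ are good;
\item[(ii)] if $r$ is good, then with probability at least $c$ there is an $(r,\Gamma_0)$-thick measure whose support lies in $\Lambda_r$ and is connected by open paths of $\Lambda_{Kr}$.
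\end{itemize}
\end{lem}

\begin{proof}
(i) We always have $\pi(Kr)\geq c_0^2\pi(r)/K$ by \eqref{gmon}. When $r$ is not good, \eqref{qm} gives $\pi(Kr)\geq c_0^2\pi(r)$. If $n'$ of the $n$ integers are good, then \eqref{feng} yields
$$c_0^{-1}K^{-\kappa n}\geq\pi(1)\,c_0^{2n}K^{-n'}\geq\pi(1)\,K^{-\kappa n/2-n'}\,.$$

(ii) Let $X=\{y\in\Lambda_r:y\leftrightarrow\partial\Lambda_{Kr}\}$ and $v=r^3\pi(r)$. By \eqref{gmon}, $\E|X|\geq r^3\pi(2Kr)\geq cv$. Let $y,y'\in\Lambda_r$ with $k=\lfloor\|y-y'\|/3\rfloor\geq1$. By independence and \eqref{qm}, \eqref{gmon},
$$\Prb[y,y'\in X]\leq\pi(k)^2\pi(6k,4r)\leq C\pi(k)\pi(r)\,.$$
If $k=0$ this probability is at most $\pi(r)$. Write $W(y,y')=r/(1+\|y-y'\|)$. In both cases Proposition \ref{strict} gives $\Prb[y,y'\in X]\leq C\pi(r)^2W(y,y')^{1-\ep}$. Since $(2+\delta)+(1-\ep)<3$, the energy
$$I=\sum_{y,y'\in X}W(y,y')^{2+\delta}$$
satisfies $\E[I]\leq Cv^2$. As $|X|^2\leq27I$, the Paley--Zygmund inequality gives $|X|\geq cv$ with probability at least some $c_1>0$.

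For $C'$ large, $\Prb[I>C'v^2]\leq c_1/3$. Since $r$ is good, BK shows that $X$ meets more than $j$ clusters of the configuration restricted to $\Lambda_{Kr}$ with probability at most $2^{-j}$, which is at most $c_1/3$ for $j$ large. So with probability at least $c_1/3$, one such cluster contains a non-empty set $Y\subset X$ with $I\leq C''|Y|^2$. At least half of the points $y\in Y$ then satisfy
$$\sum_{y'\in Y}W(y,y')^{2+\delta}\leq2C''|Y|\,.$$
Let $\mu$ be the uniform measure on these points. If $\Lambda_s(z)$ contains one of them, then $|Y\cap\Lambda_s(z)|\,(r/3s)^{2+\delta}\leq2C''|Y|$. Thus $\mu$ is $(r,108C'')$-thick.
\end{proof}

\section{A deterministic roughness criterion}\label{s4}

In this section we fix an integer $b\geq2$, a real $\Gamma\geq1$ and a function $u:\sZ^3\to\{0,1\}$. The only property of $\delta$ that we use is $0<\delta\leq1$.

A \emph{$j$-cube} is a set $b^j(z+[0,1)^3)$ with $z\in\sZ^3$. Let $u_j:\sR^3\to\{0,1\}$ be equal to $1$ on a $j$-cube if $u=1$ on at least half of its vertices, and to $0$ otherwise. A \emph{$j$-face} is the common face of two adjacent $j$-cubes on which $u_j$ differs. The $0$-faces correspond to the edges along which $u$ changes. For a $j$-face $f$ with center $x_f$, we set
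$$W(f)=x_f+[-3b^j,3b^j]^3\,,\qquad V(f)=x_f+[-6b^j,6b^j]^3\,.$$
If $f'$ is an $i$-face centered in $W(f)$ with $i<j$, then $V(f')\subset V(f)$.

Let $l\geq1$ and $\rho=b^l$. An \emph{$l$-obstacle} for a plane $H$ is a $(\rho,\Gamma)$-thick measure that gives mass at least $1/\Gamma$ to each of the two components of $\{x:\mathrm{dist}(x,H)>\rho/\Gamma\}$. A point $y\in\sZ^3$ is \emph{obstructed at level $l$} if every plane that meets $y+[-3\rho,3\rho]^3$ has an $l$-obstacle $\mu$ such that $\supp\mu\subset\Lambda_{6\rho}(y)$ and $u$ is constant on $\supp\mu$.

\begin{prop}\label{det}
For every $\sigma\in(0,1]$ there exist $\alpha_0,c>0$, depending only on $b,\Gamma,\delta,\sigma$, with the following property. Let $f_0$ be a $J$-face such that every point of $V(f_0)\cap\sZ^3$ is obstructed at $\sigma J$ or more of the levels $1,\dots,J$. Then at least $c\,b^{(2+\alpha_0)J}$ $0$-faces are centered in $V(f_0)$.
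\end{prop}

We need two lemmas. The first one says that a set is close to a half-space if there is almost no cancellation in the integral of its normal vector.

\begin{lem}\label{flat}
For all $C_1,\xi>0$ there exists $\gamma>0$ such that the following holds. Let $Q$ be a half-open cube of side $20\rho$, partitioned into cubes $q$ of side at most $\gamma\rho$. Let $F$ have finite perimeter and let $m=D\ind_F$. If
$$|m|(Q)\leq C_1\rho^2\qquad\text{and}\qquad\sum_q|m(q)|-|m(Q)|\leq\gamma\rho^2\,,$$
then $\vol((F\triangle\Pi)\cap Q)\leq\xi\rho^3$ for some half-space $\Pi$.
\end{lem}

\begin{proof}
We may take $\rho=1$ and fix $Q$. Suppose that $F_n$ is a counterexample for $\gamma=1/n$, with gradient $m_n$. Choose a unit vector $w_n$ such that $w_n\cdot m_n(Q)=|m_n(Q)|$. Along a subsequence, $w_n\to w$ and $\ind_{F_n}\to\ind_F$ in $L^1(Q)$. Let $\phi$ be a smooth function with values in $[0,1]$ and compact support in the interior of $Q$. Replacing $\phi$ by a constant on each $q$, we get
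$$\Big|\int\phi\,dm_n\Big|-w_n\cdot\int\phi\,dm_n\leq\sum_q\big(|m_n(q)|-w_n\cdot m_n(q)\big)+o(1)=o(1)\,.$$
So $\int\phi\,dD\ind_F$ is a non-negative multiple of $w$ for every such $\phi$. Hence $\ind_F$ is almost everywhere on $Q$ a non-decreasing function of $w\cdot x$. Thus $F$ agrees on $Q$ with a half-space, which is a contradiction.
\end{proof}

The second lemma deals with one range of $N$ scales. It is essential that the constant $1/20$ in (b) does not depend on $\Theta$, $\beta$ or $N$.

\begin{lem}\label{window}
Let $\Theta\geq1$ and $\beta\in(0,1]$, and let $N$ be large enough in terms of $b,\Gamma,\delta,\Theta,\beta$. Let $f$ be a $j$-face with $j\geq N$, and let $n_i$ be the number of $i$-faces centered in $W(f)$. Call a $(j-N)$-face $f'$ \emph{poor} if every point of $V(f')\cap\sZ^3$ is obstructed at no more than $\beta N$ of the levels in $(j-N,j]$. Then one of the following holds:
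\begin{itemize}
\item[(a)] $\sum_{i\leq j-N}b^{-\delta(j-N-i)}\,b^{2i}\,n_i>\Theta\,b^{2j}$;
\item[(b)] at least $b^{2N}/20$ poor $(j-N)$-faces are centered in $W(f)$.
\end{itemize}
\end{lem}

\begin{proof}
We assume that both fail. Write $i_0=j-N$, $\ell=b^{i_0}$, $R=b^j$ and $M=R/\ell$. Let $P$ be the union of the two $j$-cubes that share $f$, and let $P'=P+[-R,R]^3$. Set $F=P'\cap\{u_{i_0}=1\}$ and $m=D\ind_F$. Let $\mathfrak a$ be the measure that puts a mass $b^{2i}(b^i/\ell)^\delta$ at the center of each $i$-face centered in $W(f)$, for every $i\leq i_0$. Since (a) fails and $\partial P'$ has area $66R^2$,
\begin{equation}\label{mass}
\mathfrak a(\sR^3)\leq\Theta R^2\,,\qquad|m|(\sR^3)\leq\Theta'R^2\quad\text{with }\Theta'=\Theta+66\,.
\end{equation}

If $u_i(x)\neq u_{i+1}(x)$, then $u_i$ is not constant on the $(i+1)$-cube of $x$, so this cube contains an $i$-face. Let $\mu$ be a measure on $P'\cap\sZ^3$ that gives mass at most $\Gamma(b^i/\rho)^{2+\delta}$ to every $i$-cube with $i\leq i_0$, for some $\rho>0$. Summing over $i<i_0$, we obtain
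\begin{equation}\label{trace}
\mu(u\neq u_{i_0})\leq\Gamma b^3\,(\ell/\rho)^\delta\,\rho^{-2}\,\mathfrak a\big(\supp\mu+[-\ell,\ell]^3\big)\,.
\end{equation}

\textit{Step (i): faces that see both phases at every scale.} The proportion of vertices of $P$ where $u=1$ lies in $[1/4,3/4]$. We apply \eqref{trace} to the uniform measure on $P\cap\sZ^3$, with $\rho=R$. It shows that, for $N$ large, $F$ fills a proportion of $P$ that lies in $[1/5,4/5]$.

We view $\ind_F$ as a function on the array of the $2M^3$ $i_0$-cubes of $P$. Its variance under the uniform measure is at least $4/25$. By the Efron--Stein inequality, there is a coordinate direction in which its variances along the rows have an average of at least $4/75$. Each of them is at most $1/4$. So at least one tenth of these rows have variance at least $1/40$.

Consider such a row. Its values $(v_k)$ have a mean $\bar v\in[1/40,39/40]$. Extend them to $k\in\sZ$ by successive reflections at the two ends of the row. The partial sums of $v_k-\bar v$ are periodic, so they reach their maximum at some $k_0$. For every $s\geq1$,
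$$\sum_{k_0-s<k\leq k_0}v_k\geq\frac s{40}\,,\qquad\sum_{k_0<k\leq k_0+s}(1-v_k)\geq\frac s{40}\,.$$
In particular $v_{k_0}\neq v_{k_0+1}$, so these two indices correspond to an $i_0$-face $f'$ of the row. When $s\leq M$, any $s$ consecutive indices cover each cube of the row at most twice. We have thus proved:
\begin{equation}\label{row}
\begin{array}{c}\text{for }1\leq s\leq M,\text{ among the cubes of the row within $s$ steps of $f'$,}\\\text{at least $s/80$ lie in $F$ and at least $s/80$ lie outside $F$.}\end{array}
\end{equation}

We obtain between $M^2/10$ and $2M^2$ such faces, on distinct parallel rows. Since (b) fails, at least $M^2/20$ of them are not poor. For each of those we choose a vertex $y(f')\in V(f')$ that is obstructed at more than $\beta N$ levels in $(i_0,j]$. Let $Y_l$ be the set of these faces for which $y(f')$ is obstructed at level $l$. We have $\sum_l|Y_l|\geq\beta NM^2/20$ and $|Y_l|\leq2M^2$. Hence at least $\beta N/80$ levels $l\in(i_0,j]$ satisfy
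\begin{equation}\label{Yl}
|Y_l|\geq\beta M^2/40\,.
\end{equation}

\textit{Step (ii): choice of a level.} Let
$$D_l=(20b^l)^{-3}\int_{\sR^3}\big|m\big(x+[-10b^l,10b^l)^3\big)\big|\,dx\,.$$
Then $0\leq D_l\leq\Theta'R^2$, and $D_l$ is non-increasing in $l$ by the triangle inequality. Let $k$ be an integer with $b^k\geq20$, to be chosen later. We have $\sum_l(D_{l-k}-D_l)\leq k\Theta'R^2$. If $N\geq800k/\beta$, at least $\beta N/100$ levels in $[i_0+k,j-k]$ satisfy \eqref{Yl}. We fix one of them such that
\begin{equation}\label{defect}
D_{l-k}-D_l\leq\frac{100k\Theta'R^2}{\beta N}\,,
\end{equation}
and we write $\rho=b^l$.

\textit{Step (iii): choice of a cube.} For an $l$-cube $Q$, let $\nu(Q)$ be $\ell^2$ times the number of faces of $Y_l$ centered in $Q$. These faces lie on distinct parallel rows, so $\nu(Q)\leq\rho^2$. By \eqref{row}, both $F$ and its complement have volume at least $\nu(Q)\rho/80$ in the concentric cube $3Q$ of side $3\rho$. We call $Q$ \emph{full} if $\nu(Q)\geq\eta\rho^2$. If $Q$ is not full, \eqref{iso} gives
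$$\nu(Q)\leq\eta^{1/3}\,(\nu(Q)\rho)^{2/3}\leq C\eta^{1/3}\,|m|(3Q)\,.$$
By \eqref{mass}, we can choose $\eta=\eta(\Theta,\beta)>0$ such that the sum of $\nu(Q)$ over these cubes is at most $\beta R^2/80$. By \eqref{Yl}, there are then at least $\beta(R/\rho)^2/80$ full cubes. Their union lies in $P$ and has volume at least $\beta R^2\rho/80$.

For $x\in\sR^3$, we split $Q_x=x+[-10\rho,10\rho)^3$ into $b^{3k}$ congruent cubes $q$ and we set $\Delta(x)=\sum_q|m(q)|-|m(Q_x)|\geq0$. We have
$$\int\Delta(x)\,dx=(20\rho)^3(D_{l-k}-D_l)\,,\qquad\int(|m|+\mathfrak a)(Q_x)\,dx\leq2(20\rho)^3\Theta'R^2\,.$$
By \eqref{defect} and Markov's inequality, there exist a constant $C_1=C_1(\Theta,\beta)$, a full cube $Q$ and a point $x\in Q$ such that
\begin{equation}\label{choice}
(|m|+\mathfrak a)(Q_x)\leq C_1\rho^2\,,\qquad\Delta(x)\leq C_1(k/N)\,\rho^2\,.
\end{equation}
Since $20\rho\leq R$, we have $Q_x\subset P'$, so $\ind_F=u_{i_0}$ on $Q_x$.

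\textit{Step (iv): the cost of a sleeve.} Let $\xi\in(0,\eta/80)$, to be chosen below, and let $\gamma$ be given by Lemma \ref{flat}. Assume that $20b^{-k}\leq\gamma$ and $C_1k/N\leq\gamma$. Then there is a half-space $\Pi$ with $\vol((F\triangle\Pi)\cap Q_x)\leq\xi\rho^3$. Both $F$ and its complement have volume at least $\eta\rho^3/80$ in $3Q$, so the plane $H=\partial\Pi$ meets $3Q$.

Take $f'\in Y_l$ centered in $Q$, and $y=y(f')$. As $\|y-x_{f'}\|\leq6\ell\leq\rho$, the plane $H$ meets $y+[-3\rho,3\rho]^3$. So $H$ has an $l$-obstacle $\mu$, supported in $\Lambda_{6\rho}(y)\subset x+[-8\rho,8\rho]^3$, such that $u$ is constant on $\supp\mu$. This constant differs from $\ind_\Pi$ on one side of $H$. With $Z=\{z:\mathrm{dist}(z,H)>\rho/\Gamma\}$, we get
\begin{equation}\label{sleeve}
\int_Z|u-\ind_\Pi|\,d\mu\geq1/\Gamma\,.
\end{equation}

We now bound this integral from above. For $i\geq i_0$, let $F_i$ be the function equal on each $i$-cube to the mean of $\ind_F$ over that cube, so that $F_{i_0}=\ind_F$. Let $k'\leq k$ satisfy $b^{k'}\geq2\Gamma$. For $i_0\leq i<l-k'$, we apply \eqref{poinc} in each $(i+1)$-cube that meets $\supp\mu$. Since $\mu$ is thick, this gives
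$$\int|F_i-F_{i+1}|\,d\mu\leq\Gamma(b^i/\rho)^{2+\delta}\,b^{-3i}\,Cb^{i+1}\,|m|(Q_x)\leq C\,\Gamma b\,C_1\,(b^i/\rho)^\delta\,.$$
We sum over $i$ and we add \eqref{trace}, using \eqref{choice} and $\ell/\rho\leq b^{-k'}$. We obtain
$$\int|u-F_{l-k'}|\,d\mu\leq C_2\,b^{-\delta k'}\,,$$
where $C_2$ depends only on $b,\Gamma,\delta,\Theta,\beta$. The $(l-k')$-cube of a point of $Z\cap\supp\mu$ lies in $Q_x$ and does not meet $H$. So $|F_{l-k'}-\ind_\Pi|\leq\xi b^{3k'}$ at such a point, and \eqref{sleeve} implies
$$1/\Gamma\leq C_2\,b^{-\delta k'}+\xi\,b^{3k'}\,.$$
We choose $k'$ and then $\xi$ so that this is false. This determines $\gamma$. We then choose $k$, and finally $N$, large enough for all the conditions above to hold. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Let $C_0=20e\cdot3\cdot7^3/(1-b^{-\delta/2})$. We define $\beta$ by $e^{\sigma/\beta}=2C_0$, and we set $\Theta=e^{1/\beta}$. We fix $N$ so large that Lemma \ref{window} applies and $e^{1/(\beta N)}\leq b^{\delta/2}$.

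For a $j$-face $f$ with $j\leq J$, let $k(f)$ be the maximum over $y\in V(f)\cap\sZ^3$ of the number of levels in $(j,J]$ at which $y$ is obstructed. We give $f$ the weight $w(f)=e^{-k(f)/(\beta N)}$, and we set
$$S_j=b^{2j}\sum_{j\text{-faces }f\,:\,V(f)\subset V(f_0)}w(f)\,.$$
Let $f$ be a $j$-face with $j\geq N$, and let $f'$ be an $i$-face centered in $W(f)$ with $i\leq j-N$. Since $V(f')\subset V(f)$, we have $k(f')\leq k(f)+j-i$, and therefore
$$w(f')\geq\Theta^{-1}b^{-\delta(j-N-i)/2}\,w(f)\,.$$
If $i=j-N$ and $f'$ is poor, we have the better bound $w(f')\geq w(f)/e$. So in both cases of Lemma \ref{window},
$$b^{2j}w(f)\leq20e\sum_{i\leq j-N}b^{-\delta(j-N-i)/2}\,b^{2i}\sum_{i\text{-faces }f'\,:\,x_{f'}\in W(f)}w(f')\,.$$
A point belongs to $W(f)$ for at most $3\cdot7^3$ $j$-faces $f$. Summing over $f$, we get $S_j\leq C_0\max_{i\leq j-N}S_i$. As $w(f_0)=1$, iteration gives
$$b^{2J}\leq S_J\leq C_0^{J/N}\max_{i<N,\ i\leq J}S_i\,.$$

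Let $n$ be the number of $0$-faces centered in $V(f_0)$, and let $i<N$. The union of the two cubes that share an $i$-face has a $0$-face in its interior, and each $0$-face arises in this way at most $6$ times. Moreover, by hypothesis, $k(f)\geq\sigma J-N$ for the faces counted in $S_i$. Hence
$$S_i\leq6n\,b^{2N}\,\Theta\,(2C_0)^{-J/N}\,.$$
We conclude that $n\geq c\,2^{J/N}b^{2J}$, which is the claim with $\alpha_0=\log2/(N\log b)$.
\end{proof}

\section{From thick clusters to obstacles}\label{s5}

Let $\rho=b^l$. We denote by $\cO(y,l)$ the event that every plane meeting $y+[-3\rho,3\rho]^3$ has an $l$-obstacle whose support lies in a single open cluster of the configuration restricted to $\Lambda_{6\rho}(y)\setminus\Lambda_{6\rho/b}(y)$. For a fixed $y$, these events are independent as $l$ varies.

\begin{prop}\label{obst}
There exist $b,\Gamma,\sigma,J_0$ such that for all $J\geq J_0$, $p\geq p_c-b^{-3J}$ and $y\in\sZ^3$,
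$$\Prb_p\big[\cO(y,l)\text{ occurs for fewer than $\sigma J$ of the levels }l=1,\dots,J\big]\leq b^{-4J}\,.$$
\end{prop}

\begin{proof}
We take $y=0$. The constants $c$, $C$ and $\lambda$ below do not depend on $b$.

\textit{Step (i): one plane and one box.} Let $\lambda\in(0,1/4)$ and $r\geq4/\lambda$. The part of $\Lambda_r$ within distance $2\lambda r$ of a plane is covered by $C\lambda^{-2}$ boxes of radius $\lceil\lambda r\rceil$. An $(r,\Gamma_0)$-thick measure therefore gives it a mass at most $C\Gamma_0\lambda^\delta$. We fix $\lambda$ so that this is at most $1/4$.

For a unit vector $w$ and a real $a$, let $\mathcal T(w,a)$ be the increasing event that there is a measure $\mu$ as in Lemma \ref{thick} (ii) with
$$\mu(w\cdot x>a+\lambda r)\geq1/4\qquad\text{and}\qquad\mu(w\cdot x<a-\lambda r)\geq1/4\,.$$
By our choice of $\lambda$, these two inequalities hold whenever $a$ is within $\lambda r$ of a median of $w\cdot x$ under $\mu$. Suppose that $r$ is good. By Lemma \ref{thick}, for each $w$, one of the at most $5/\lambda$ values $a\in\lambda r\sZ\cap[-2r,2r]$ satisfies $\Prb_{p_c}[\mathcal T(w,a)]\geq c$. We call it $a(w)$. The event depends on at most $Cr^3$ edges, so \eqref{thin} and monotonicity give
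\begin{equation}\label{Twa}
\Prb_p[\mathcal T(w,a(w))]\geq c\qquad\text{for all }p\geq p_c-r^{-3}\,.
\end{equation}

\textit{Step (ii): all the planes at one level.} Let $b\geq15$ be a power of $K$. We call a level $l\in\{2,\dots,J\}$ \emph{useful} if $[b^{l-2},b^{l-1})$ contains a good power $r$ of $K$ with $r\geq4/\lambda$. Fix such $l$ and $r$, and write $\rho=b^l$ and $s=b^{l-1}$. Note that $Kr\leq s$ and $r\geq\rho/b^2$.

Planes depend on three parameters. So there is a family of at most $C(\rho/\lambda r)^3\leq Cb^6$ oriented planes meeting $[-3\rho,3\rho]^3$ with the following property: the signed distance to any plane meeting this cube is within $\lambda r/4$ of the signed distance to a member of the family, uniformly on $[-6\rho,6\rho]^3$.

Let $H$ be a member of the family, with normal $w$. Along a line of $H$ we can find at least $b/5$ points $z_i\in[-5\rho,5\rho]^3$ that are at sup-distance at least $10s$ from each other and from the origin. Let $x_i$ be a vertex closest to $z_i-a(w)w$. The boxes $\Lambda_{Kr}(x_i)\subset z_i+[-2s,2s]^3$ are disjoint and lie in $\Lambda_{6\rho}\setminus\Lambda_{6s}$.

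Suppose that the translate of $\mathcal T(w,a(w))$ by one of the $x_i$ occurs. The corresponding measure puts a mass at least $1/4$ at distance more than $\lambda r/2$ on each side of every plane approximated by $H$. It is thus an $l$-obstacle for all these planes, with $\Gamma=\max(\Gamma_0b^6,2b^2/\lambda)$. By \eqref{Twa} and independence,
$$\Prb_p[\cO(0,l)\text{ fails}]\leq Cb^6(1-c)^{b/5}\,.$$
We fix $b$ so large that this is at most $b^{-30/\kappa}$.

\textit{Step (iii): all the levels.} By Lemma \ref{thick} (i), at least $\kappa J/3$ levels are useful when $J$ is large. Let $\sigma=\kappa/6$. On the event in the statement, $\cO(0,l)$ fails for at least $\kappa J/6$ useful levels. By independence, this has probability at most $2^Jb^{-5J}\leq b^{-4J}$.
\end{proof}

\section{From cubes to cylinders}\label{s6}

We write $a_n=\cH^2(nA)$. In this section $n$ is always large enough in terms of $A$.

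\begin{proof}[Proof of Theorem \ref{unif}]
We take $b,\Gamma,\sigma$ from Proposition \ref{obst} and $\alpha_0$ from Proposition \ref{det}. Up to changing $c_*$ and $L_0$, we may assume that $L=b^J$.

Consider a cubic grid of mesh $L$ whose axes are parallel to $\vv$ and to the sides of $A$, and which has a layer in the plane of $nA$. A \emph{site} is a point of this grid whose height above that plane lies in $[-2L,(\lceil h/L\rceil+2)L]$ and whose projection lies in $nA$, at distance at least $30L$ from its boundary. The sites form $N_1$ parallel vertical slices, each of which is a rectangular array with $N_2$ columns. We have $N_1N_2\geq a_n/(2L^2)$ and $N_2\geq c(A)\sqrt n$. For a site $z$, let $B_z=z+[-15L,15L]^3$. A point of $\sR^3$ belongs to a bounded number of these boxes.

We call $z$ \emph{regular} if, for every vertex $y$ with $\|y-z\|\leq8L$, the event $\cO(y,l)$ occurs for at least $\sigma J$ levels $l\leq J$. This depends only on the edges in $B_z$. By Proposition \ref{obst}, it fails with probability at most $C/L$. A $*$-path in a slice is a self-avoiding path of sites in which diagonal steps are allowed. Let $\mathcal G$ be the event that, in every slice, every $*$-path of $N_2$ sites that starts in the first column contains at least $N_2/2$ regular sites. From $N_2/2$ sites we can extract $cN_2$ sites with disjoint boxes. So if $L_0$ is large,
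$$\Prb_p[\mathcal G^c]\leq C(A)\,n^2\,16^{N_2}\,(C/L)^{cN_2}\leq\exp(-n^{1/3})\,.$$

Assume that $\mathcal G$ occurs and let $E$ be a cutset. For a vertex $x$ of the cylinder, we set $u(x)=1$ if $x$ is joined to the bottom by a path of the cylinder that avoids $E$, and $u(x)=0$ otherwise. Outside the cylinder, we set $u=1$ below the plane of $nA$ and $u=0$ elsewhere. The function $u$ equals $1$ on the bottom and $0$ on the top. Therefore every edge of a box $B_z$ along which $u$ changes belongs to $E$.

The function $u_J$ equals $1$ on the lowest sites and $0$ on the highest ones. We call a site \emph{mixed} if $u_J$ takes a different value at one of its nearest neighbors in its slice. In each slice, the mixed sites meet every nearest-neighbor path from the lowest row to the highest. By planar duality, they contain a $*$-path from the first column to the last. On $\mathcal G$, there are thus at least $a_n/(4L^2)$ regular mixed sites. If $E$ has at most $c_*a_n/L^2$ open edges and $c_*$ is small, then for at least half of these sites the box $B_z$ contains no open edge of $E$.

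Let $z$ be such a site. Since it is mixed, there is a $J$-face $f_0$ with $\|x_{f_0}-z\|\leq2L$. The function $u$ is constant along the open paths of $B_z$. So a vertex $y\in V(f_0)$ is obstructed at level $l\leq J$ as soon as $\cO(y,l)$ occurs. Since $z$ is regular, Proposition \ref{det} applies, and $B_z$ contains at least $cL^{2+\alpha_0}$ edges of $E$. Summing over $z$ gives $|E|\geq cL^{\alpha_0}a_n$.
\end{proof}

It remains to bound the flow and the size from above. Let $Z_r$ (resp.\ $Z_r'$) be the number of vertices $x$ of the bottom of $\cyl(nA,h)$ (resp.\ of the whole cylinder) such that $x\leftrightarrow\partial\Lambda_r(x)$. Let $\sC$ be the set of the vertices joined to the bottom by an open path inside the cylinder.

\begin{lem}\label{upper}
For every integer $1\leq r\leq h/4$,
$$\Phi_{G_p}(nA,h)\leq6Z_r\,,\qquad\psi_{G_p}(nA,h,\vv)\leq6|\sC|\leq Cra_n+6Z_r'\,.$$
Moreover, if $h=h(n)$ and $r=r(n)\leq\min(h(n)/4,n^{1/10})$, then almost surely for all $n$ large enough,
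$$Z_r\leq Ca_n\big(\pi_p(r)+r^{-1}\big)\,,\qquad Z_r'\leq Ca_nh\big(\pi_p(r)+r^{-1}\big)\,.$$
\end{lem}

\begin{proof}
The flow is the maximal number of edge-disjoint open paths from the bottom to the top. Each of them starts at a vertex counted by $Z_r$, which gives the first bound.

Let $E$ be a minimal cutset, and let $U$ be the set of the vertices joined to the bottom by a path of the cylinder that avoids $E$. Let $E'$ be the set of the edges of the cylinder with exactly one endpoint in $U\cap\sC$. It is a cutset, because $U\cap\sC$ contains the bottom and avoids the top. An open edge of $E'$ has both endpoints in $\sC$, so it leaves $U$ and belongs to $E$. Hence $E'$ is minimal, and $|E'|\leq6|\sC|$. Every vertex of $\sC$ at height more than $2r+1$ is counted by $Z_r'$, which gives the second bound.

The events $\{x\leftrightarrow\partial\Lambda_r(x)\}$ are independent at sup-distance more than $2r$. So $Z_r$ and $Z_r'$ have variances at most $Ca_nr^3$ and $Ca_nhr^3$. By Chebyshev's inequality, each of the last two bounds fails with probability at most $Cr^5/a_n=O(n^{-3/2})$. The Borel--Cantelli lemma concludes the proof.
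\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $h=h(n)$ and $r=\lfloor h^{1/10}\rfloor$. By Lemma \ref{upper} and \eqref{feng}, almost surely for $n$ large,
$$\Phi_{G_{p_c}}(nA,h)\leq Ca_nh^{-\kappa/10}\,,\qquad\psi_{G_{p_c}}(nA,h,\vv)\leq Ca_nh^{1-\kappa/10}\,.$$
Let $L=h^{\kappa/30}$. For $n$ large, $L_0\leq L\leq\sqrt n$ and minimal cutsets contain at most $c_*a_n/L^2$ open edges. By Theorem \ref{unif} and the Borel--Cantelli lemma, almost surely for $n$ large they all have at least $c_*a_nh^{\alpha_0\kappa/30}$ edges. Any $\alpha<\min(\kappa/10,\alpha_0\kappa/30)$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
(i) Take $h(n)=\sqrt n$ and $L=(p_c-p)^{-1/3}$, which is at least $L_0$ if $\ep_0$ is small. By Theorem \ref{thmRT}, minimal cutsets contain $o(a_n)$ open edges. Theorems \ref{thmDT} and \ref{unif} then give $\zeta_{1-p}(\vv)\geq c_*(p_c-p)^{-\alpha_0/3}$.

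For the upper bound, a vertex of $\sC$ at height $t$ is connected to sup-distance at least $(t-1)/2$. So Lemma \ref{upper} gives
\begin{equation}\label{sum}
\E\big[\psi_{G_p}(nA,h,\vv)\big]\leq Ca_n\sum_{k\geq0}\pi_p(k)\,.
\end{equation}
Let $\tilde\pi_p(k)$ be the probability that $0$ is connected to $\ell^1$-distance $k$, so that $\pi_p(k)\leq\tilde\pi_p(k)\leq\pi_p(\lfloor k/3\rfloor)$. Menshikov's inequality \cite[Section 5.2]{Grimmett} states that, for $p<p_c$,
$$\tilde\pi_p(k)\leq\exp\Big(-(p_c-p)\Big[\frac k{\sum_{i=0}^k\tilde\pi_{p_c}(i)}-1\Big]\Big)\,.$$
With \eqref{feng}, this gives $\pi_p(k)\leq C\exp(-c(p_c-p)k^\kappa)$. By \eqref{sum} and Fatou's lemma, $\zeta_{1-p}(\vv)\leq C(p_c-p)^{-1/\kappa}$.

(ii) Let $r=\lfloor(p-p_c)^{-1/3}\rfloor$. By \eqref{thin} and \eqref{feng}, $\pi_p(r)\leq Cr^{-\kappa}$. By Lemma \ref{upper}, almost surely for $n$ large, minimal cutsets contain at most $Ca_nr^{-\kappa}$ open edges. If $\ep_0$ is small, Theorem \ref{unif} applies with $L=r^{\kappa/3}$, and the lower limit is at least $c_*r^{\alpha_0\kappa/3}$.

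In both cases we absorb the constants by decreasing $\alpha$ and $\ep_0$.
\end{proof}

\begin{rk}
Let $G$ be any distribution with $G(\{0\})=1-p_c$ and $G(\{+\infty\})<p_c$, and let $h$ satisfy $(\star)$. Given $L\geq L_0$, choose $x>0$ such that $G([x,+\infty])\geq p_c-L^{-3}$, and call open the edges of capacity at least $x$. By Theorem \ref{thmRT}, minimal cutsets contain $o(a_n)$ open edges. Theorem \ref{unif} then shows that $\psi_G(nA,h(n),\vv)/a_n\to\infty$ almost surely.
\end{rk}

\begin{rk}\label{high}
The proof of \eqref{sum} is valid in every dimension. For $d\geq11$, the critical one-arm probability at distance $k$ is of order $k^{-2}$ \cite{KN,FvdH}, so the expected size per unit area stays bounded up to and including $p_c(d)$. We do not treat the dimensions $4\leq d\leq10$. In dimension $3$, our exponent $\alpha$ is not explicit, and we do not prove that $\log\psi_{G_{p_c}}(nA,n,\vv)/\log n$ converges.
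\end{rk}

\end{document}
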